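\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\fo}{f_{\mathrm{out}}}

\title{The number of cycle sets of outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle set of a graph is the set of the lengths of its cycles. Erd\H os and Faudree asked how many different cycle sets graphs on $n$ vertices can have. Faudree found about $2^{n/2}$ of them using outerplanar graphs, and Nenadov asked whether this can be improved by an exponential factor. We determine the growth rate for outerplanar graphs. Our main results are the following.
\begin{enumerate}
\item[(i)] Outerplanar graphs on $n$ vertices have $2^{n/2+o(n)}$ different cycle sets. Thus Faudree's construction has the optimal exponent in this class.
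\item[(ii)] Bipartite outerplanar graphs on $n$ vertices have $2^{n/4+o(n)}$ different cycle sets.
\item[(iii)] There are $2^{n/2+o(n)}$ sets that arise as the set of subtree weights of a forest with positive integer vertex weights of sum at most $n$.
\end{enumerate}
The problem for arbitrary graphs remains open.
\end{abstract}

\noindent{\bf AMS Subj.\ Class.\ (2020)}: 05C30, 05C38, 05C10

\section{Introduction}

The \emph{cycle set} $S(G)$ of a graph $G$ consists of those integers $l$ for which $G$ contains a cycle of length $l$. Let $f(n)$ be the number of different sets $S(G)$, where $G$ runs over the graphs on $n$ vertices. Erd\H os and Faudree (see \cite{E1997}) raised the problem of estimating $f(n)$. They conjectured that $f(n)=o(2^n)$ and that $f(n)/2^{n/2}$ tends to infinity. The first conjecture was proved by Verstra\"ete \cite{V2004}, with a saving of order $n^{1/10}$ in the exponent. Nenadov \cite{N2026} strengthened this as follows.

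\begin{thm}[Nenadov \cite{N2026}]
We have $$f(n)\le 2^{n-\Omega(\sqrt n/\log^{3/2}n)}.$$
\end{thm}

In the other direction, a construction of Faudree, which we recall below, gives $f(n)=\Omega(2^{n/2})$. Nenadov \cite{N2026} asked for an improvement to $2^{(1+c)n/2}$ with a constant $c>0$. As far as we know, no such improvement has been found, so the growth rate of $f(n)$ could be anything between $\sqrt2$ and $2$.

\subsection*{Notation and definitions}

Graphs are finite and simple, logarithms have base $2$, and $n$ is assumed to be large. A graph is \emph{outerplanar} if it has a plane drawing with all the vertices on the outer face.
\begin{itemize}
\item We write $[n]=\{1,\dots,n\}$, $A+X=\{a+x: a\in A,\ x\in X\}$ and $a+X=\{a\}+X$.
\item A \emph{subtree} of a forest is a non-empty connected subgraph. A \emph{leaf} is a vertex of degree at most one.
\item A \emph{weighted forest} is a (possibly empty) forest $F$ with a positive integer $w(v)$ assigned to each vertex $v$. The weight $w(T)$ of a subgraph $T$ is the sum of the weights of its vertices.
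\item For a weighted forest $F$ we put $\Sigma(F)=\{w(T): T\text{ is a subtree of }F\}$.
\end{itemize}

\subsection{Counting sets with additive structure}

Cycle sets often contain large sumsets, so their enumeration is related to that of sumsets. For the latter, Green and Ruzsa \cite{GR2004} found the right exponent.

\begin{thm}[Green, Ruzsa \cite{GR2004}]
For a prime $p$, the number of sets of the form $A+A$ with $A\subseteq \mathbb Z_p$ is $2^{p/3+o(p)}$.
\end{thm}

Sums of two different sets were counted by Alon, Granville and Ubis \cite{AGU2010}. We do not need these results, but we borrow the following idea from \cite{GR2004}. One can describe either a set, or the unpredictable part of its sumset, and the two descriptions cannot both be long.

\subsection*{Constructions}

Let $A=\{a_1<\dots<a_k\}$ be a set of positive integers and let $a_0=0$.
\begin{itemize}
\item The \emph{path of $A$} is the weighted path $P_A=v_1\dots v_k$ with $w(v_i)=a_i-a_{i-1}$. The weights of its subtrees containing $v_1$ are the elements of $A$, and $$\Sigma(P_A)=\{a_j-a_i: 0\le i<j\le k\}.$$
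\item If $A\subseteq[n-2]$, the \emph{fan of $A$} consists of a path $u_0u_1\dots u_{n-2}$ and one more vertex, joined to $u_{a_0},\dots,u_{a_k}$. It is an outerplanar graph on $n$ vertices with cycle set $2+\Sigma(P_A)$.
\end{itemize}

If $A\subseteq (N/2,N]$, then $\Sigma(P_A)\cap(N/2,N]=A$. Hence
\begin{equation}\label{lower}
\text{the sets } A\subseteq[N] \text{ give at least } 2^{N/2} \text{ different sets } \Sigma(P_A).
\end{equation}
Taking the corresponding fans is Faudree's construction.

\section{Our results}

\subsection{Cycle sets}

Let $\fo(n)$ denote the number of different cycle sets of outerplanar graphs on $n$ vertices. We show that $\fo(n)^{1/n}$ tends to $\sqrt2$. In particular, Nenadov's question has a negative answer within the class of outerplanar graphs.

\begin{thm}\label{main}
We have $$2^{n/2-1}\le \fo(n)\le 2^{n/2+O(n^{6/7}\log n)}.$$
\end{thm}

We also determine the growth rate under a congruence condition. The case $q=2$ of the next theorem is that of bipartite outerplanar graphs.

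\begin{thm}\label{modq}
Let $q\ge1$ be fixed. The outerplanar graphs on $n$ vertices in which every cycle has length $2$ modulo $q$ have $$2^{n/(2q)+O(n^{6/7}\log n)}$$ different cycle sets.
\end{thm}

The exponent does not change if arbitrary small graphs are inserted along the outer cycle. Call a graph \emph{$b$-decorated} if it is obtained from a $2$-connected outerplanar graph by replacing some edges $xy$ of the outer cycle with connected graphs $G_{xy}$ on at most $b$ vertices. Here $G_{xy}$ contains $x$ and $y$, and shares no other vertex with the rest of the graph.

\begin{cor}\label{decorated}
The $b$-decorated graphs on $n$ vertices have at most $2^{n/2+b+O(n^{6/7}\log n)}$ different cycle sets.
\end{cor}

We stress that these results do not improve the known bounds on $f(n)$ itself.

\subsection{Subtree weights}

All of the above follow from a statement about forests. Let $\sigma(n)$ be the number of different sets $\Sigma(F)$, where $F$ runs over the weighted forests with $w(F)\le n$.

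\begin{thm}\label{forests}
We have $$2^{n/2}\le\sigma(n)\le 2^{n/2+O(n^{6/7}\log n)}.$$
\end{thm}

The proof has two steps. First we remove the contribution of the shape of the forest, by passing to a forest with $o(n)$ leaves. Then, with $o(n)$ bits of information, we specify a set $K\subseteq\Sigma(F)$ such that the weights in the heaviest component can be described with $|K|+o(n)$ bits. If $K$ is large, then few choices remain for $\Sigma(F)$, and if it is small, then few choices remain for $F$.

\bigskip

\textbf{Structure of the paper:} Section 3 contains three counting lemmas. In Section 4 we prove Theorem \ref{forests}. In Section 5 we deduce Theorem \ref{main}, Theorem \ref{modq} and Corollary \ref{decorated}. Some open questions are listed in Section 6.

\section{Basic lemmas}

The first lemma is a fingerprint argument of the kind introduced by Kleitman and Winston \cite{KW1982}. Nenadov \cite{N2026} applied a similar greedy selection to the chords of a Hamiltonian cycle. For us it is essential that the coefficient of $|K|$ below is exactly $1$.

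\begin{lemma}\label{container}
Let $A\subseteq[n]$, let $X$ be a set of $t\ge1$ integers with $A+X\subseteq[n]$, and let $0<\varepsilon<1$. Then there is a set $A_0\subseteq A$ with $|A_0|\le n/(\varepsilon t)$ such that the sets
$$K=A_0+X\qquad\text{and}\qquad C=\{a\in[n]: |(a+X)\cap K|\ge(1-\varepsilon)t\}$$
satisfy $A\subseteq C$ and $|C|\le|K|+\varepsilon n$.
\end{lemma}

\begin{proof}
Start with $A_0=\emptyset$. As long as there is an $a\in A$ such that $a+X$ has more than $\varepsilon t$ elements outside $A_0+X$, add it to $A_0$. Each step enlarges $A_0+X\subseteq[n]$ by more than $\varepsilon t$ elements, so there are at most $n/(\varepsilon t)$ steps. When we stop, $A\subseteq C$.

Now count the pairs $(a,x)\in C\times X$ with $a+x\in K$. Each $a$ is in at least $(1-\varepsilon)t$ of them, and each $x$ is in at most $|K|$. Thus $(1-\varepsilon)|C|\le|K|$, and the bound follows from $|C|\le n$.
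\end{proof}

We call an arithmetic progression \emph{long} if it has at least $n^{3/7}/8$ terms and its difference is a positive integer at most $2n^{2/7}$. For $S\subseteq[n]$, let $\Lambda(S)$ be the union of the long progressions contained in $S$.

\begin{lemma}\label{progressions}
As $S$ runs over the subsets of $[n]$, the set $\Lambda(S)$ takes $2^{O(n^{6/7}\log n)}$ values.
\end{lemma}

\begin{proof}
For a fixed $d$, the maximal progressions of difference $d$ in $S$ are pairwise disjoint, so at most $8n^{4/7}$ of them are long. Summing over $d\le 2n^{2/7}$, we see that $\Lambda(S)$ is a union of at most $16n^{6/7}$ progressions. There are at most $n^3$ progressions in $[n]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{shapes}
Up to isomorphism, there are at most $(n^2+1)^m$ unweighted forests with at most $n$ vertices and at most $m$ leaves.
\end{lemma}

\begin{proof}
Such a forest can be built in at most $m$ steps, where each step adds a new path, either as a new component or with one end joined to an old vertex. In each step there are at most $n$ choices for the order of the path and at most $n$ ways to place it.
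\end{proof}

\section{Counting sets of subtree weights}

\subsection{Forests with few leaves}

\begin{prop}\label{fewleaves}
The weighted forests $F$ with $w(F)\le n$ and at most $m$ leaves give at most $$2^{n/2+O((m+n^{2/3})\log n)}$$ different sets $\Sigma(F)$.
\end{prop}

\begin{proof}
Let $t=\lceil n^{2/3}\rceil$ and $\varepsilon=n^{-1/3}$. We may ignore the empty forest. Fix one representative of each isomorphism class of unweighted forests, and consider only weightings of these. Given $F$, let $H$ be a component of maximum weight and put $L=w(H)$. Then $\Sigma(F)\subseteq[L]$.

Assume first that $H$ has more than $t$ vertices.

\begin{claim}\label{split}
There is a vertex $r$ of $H$ and a set $Q$ with $t\le|Q|\le2t$, which is the union of the vertex sets of some components of $H-r$.
\end{claim}

\begin{proof}
Root $H$ arbitrarily, and let $r$ be a deepest vertex with at least $t$ proper descendants. The subtree rooted at any child of $r$ has at most $t$ vertices. Take these subtrees one by one, until their union has at least $t$ vertices.
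\end{proof}

List the vertices of $H-Q$ as $v_1=r,v_2,\dots,v_k$ and those of $Q$ as $u_1,\dots,u_{|Q|}$, both in non-decreasing order of distance from $r$. We choose $r$, $Q$ and the two orders depending only on the unweighted tree $H$. Let
$$A=\{w(v_1)+\dots+w(v_i): 1\le i\le k\},\qquad X=\{w(u_1)+\dots+w(u_j): 1\le j\le t\}.$$
The weights are positive, so $|X|=t$, and $A$ determines the weights of $v_1,\dots,v_k$.

For all $i$ and $j$, the vertices $v_1,\dots,v_i,u_1,\dots,u_j$ span a subtree. Indeed, with each vertex other than $r$, this set contains its neighbor on the path to $r$. Therefore $A+X\subseteq\Sigma(F)$. Lemma \ref{container} gives a set $A_0$ of size at most $n^{2/3}$, and sets $K$ and $C$ determined by $A_0$ and $X$, such that
\begin{equation}\label{KC}
K\subseteq\Sigma(F)\subseteq[L],\qquad A\subseteq C,\qquad |C|\le|K|+\varepsilon n.
\end{equation}

If $H$ has at most $t$ vertices, we put $Q=V(H)$ and $A=A_0=K=C=\emptyset$. Then \eqref{KC} holds as well.

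The \emph{type} of $F$ consists of the unweighted forest, its component $H$, the number $L$, the weights of the vertices in $Q$, and the set $A_0$. By Lemma \ref{shapes} the number of types is at most
$$(n^2+1)^m\cdot n\cdot n\cdot n^{2t}\cdot(n+1)^{n^{2/3}}=2^{O((m+n^{2/3})\log n)}.$$
Fix a type, and note that it determines $K$ and $C$. Let $N$ be the number of different sets $\Sigma(F)$ given by the forests of this type. We bound $N$ in two ways.

By the first part of \eqref{KC} we have
\begin{equation}\label{first}
N\le 2^{L-|K|}.
\end{equation}
On the other hand, $N$ is at most the number of weighted forests of the type. The weights on $Q$ are known, and those on $H-Q$ are determined by the subset $A$ of $C$. The weights outside $H$, listed in a fixed order, are determined by the set of their partial sums, which is a subset of $[n-L]$. Hence
\begin{equation}\label{second}
N\le 2^{|C|+n-L}\le 2^{|K|+\varepsilon n+n-L}.
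\end{equation}
Multiplying \eqref{first} and \eqref{second}, we obtain $N\le 2^{(n+\varepsilon n)/2}$. As $\varepsilon n=n^{2/3}$, summing over the types completes the proof.
\end{proof}

\subsection{Reducing the number of leaves}

\begin{prop}\label{reduction}
For every weighted forest $F$ with $w(F)\le n$, there is a weighted forest $F'$ with $w(F')\le n$ and at most $18n^{6/7}$ leaves, such that the sets $$\Sigma(F)\qquad\text{and}\qquad\Sigma(F')\cup\Lambda(\Sigma(F))$$ have the same elements larger than $n^{6/7}$.
\end{prop}

\begin{proof}
Put $B=n^{6/7}$ and $M=n^{5/7}$. Root every component of $F$. As long as the remaining forest has a vertex which, together with its remaining descendants, weighs more than $B$, select a deepest such vertex and remove it with its descendants. Let $R_0$ be the set of selected vertices. Then $|R_0|\le n/B=n^{1/7}$, and every component of $F-R_0$ has weight at most $B$. In particular, every subtree of weight more than $B$ meets $R_0$.

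Let $Z$ be the union of all the paths of $F$ with both ends in $R_0$, including the one-vertex paths. Let $R$ consist of $R_0$ and the vertices of degree at least three in $Z$. Every leaf of $Z$ is in $R_0$, so $|R|\le2n^{1/7}$. A \emph{link} is a path of $Z$ that joins two different vertices of $R$ and has no inner vertex in $R$. The links correspond to the edges of a forest on $R$, so there are at most $|R|$ of them.

A \emph{branch} is a component of $F-V(Z)$ that has a neighbor in $Z$. Every branch has weight at most $B$. Since each component of $F$ contains at most one component of $Z$, a branch is joined to $Z$ by exactly one edge. We call the end of this edge in $Z$ the \emph{base} of the branch. A subtree of $F$ \emph{touches} a branch if it contains its base, and it is \emph{fat} if it touches at least $M$ branches.

The next claim rests on the observation that many independent changes of equal size produce an arithmetic progression. For chords of a cycle this is also used in \cite{N2026}.

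\begin{claim}\label{fat}
If $T$ is a fat subtree, then $w(T)\in\Lambda(\Sigma(F))$.
\end{claim}

\begin{proof}
For each branch $Y$ touched by $T$ we define a vertex $x_Y$ of $Y$ and an operation on $T$. If $Y\not\subseteq T$, let $x_Y$ be a vertex of $Y$ outside $T$ that has a neighbor in $T$, and let the operation be adding $x_Y$. If $Y\subseteq T$, let $x_Y$ be a vertex of $Y$ farthest from the base, and let the operation be deleting $x_Y$.

Performing any set of these operations gives a subtree. Indeed, the deleted vertices are leaves, no base is deleted, and an added vertex is attached to a vertex of its own branch or to the base of that branch.

The vertices $x_Y$ are distinct, so fewer than $M/2$ of them have weight more than $2n/M=2n^{2/7}$. Thus at least $M/2$ operations change the weight by a non-zero integer of absolute value at most $2n^{2/7}$. By the pigeonhole principle, $k\ge n^{3/7}/8$ of them change it by the same amount $\delta$. Then $w(T),w(T)+\delta,\dots,w(T)+k\delta$ form a long progression in $\Sigma(F)$.
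\end{proof}

Let $Z'$ be the set of vertices that lie on a non-fat path of $Z$ starting in $R$. Let $F_1$ be the subforest of $F$ induced by $Z'$ and the branches with base in $Z'$.

\begin{claim}\label{survive}
Every non-fat subtree $T$ with $w(T)>B$ is contained in $F_1$ and meets $Z'$.
\end{claim}

\begin{proof}
The subtree $T$ contains a vertex $r\in R_0$. If $v$ is a vertex of $T$ in $Z$, then the path from $r$ to $v$ lies in both $Z$ and $T$. Hence it is non-fat, and $v\in Z'$. Any other vertex of $T$ lies in a branch, and its path to $r$ passes through the base of this branch. So the base is in $T$, and therefore in $Z'$.
\end{proof}

\begin{claim}\label{cover}
The set $Z'$ is the union of the vertex sets of at most $3|R|$ non-fat paths.
\end{claim}

\begin{proof}
Take the non-fat one-vertex paths in $R$. Moreover, for each link and each of its two ends, take the longest non-fat segment of the link starting at that end, if there is one. These are at most $3|R|$ paths, and their vertices are in $Z'$.

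Conversely, let $v\in Z'$ and consider a shortest non-fat path of $Z$ from $R$ to $v$. Subpaths of a non-fat path are non-fat, so only its first vertex is in $R$. Thus it is a single vertex or an initial segment of a link, and it is contained in one of the paths above.
\end{proof}

In particular, $F_1$ contains at most $3|R|M$ branches. A single branch may still have many leaves, so we now replace each of them with a path. Let $Y$ be a branch in $F_1$, let $y$ be its vertex adjacent to the base, and put
$$A_Y=\{w(T): T\text{ is a subtree of $Y$ containing }y\}.$$
Replace $Y$ with the path $P_{A_Y}$, joining the first vertex of this path to the base. Let $F'$ be the resulting forest. Since $\max A_Y=w(Y)$, we have $w(F')=w(F_1)\le n$.

Each new path contains one leaf of $F'$, and a leaf in $Z'$ has to be an end of one of the paths in Claim \ref{cover}. So the number of leaves of $F'$ is at most
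$$3|R|M+6|R|\le9|R|M\le18n^{6/7}.$$

The subtrees meeting $Z'$ have the same set of weights in $F_1$ and in $F'$. Indeed, in both forests these weights are obtained by taking the weight of a subtree of $F[Z']$, and adding an arbitrary element of $A_Y\cup\{0\}$ for every branch $Y$ that it touches. The subtrees of $F'$ that miss $Z'$ have weight at most $B$.

Finally, let $s>B$. If $s\in\Sigma(F)$, then $s\in\Sigma(F')\cup\Lambda(\Sigma(F))$ by Claim \ref{fat}, Claim \ref{survive} and the previous paragraph. Conversely, if $s\in\Sigma(F')$, then $s\in\Sigma(F_1)\subseteq\Sigma(F)$, while $\Lambda(\Sigma(F))\subseteq\Sigma(F)$ by definition.
\end{proof}

\subsection{Proof of Theorem \ref{forests}: Arbitrary weighted forests}

Let us recall the statement.

\begin{thm*}
We have $$2^{n/2}\le\sigma(n)\le 2^{n/2+O(n^{6/7}\log n)}.$$
\end{thm*}

\begin{proof}
The lower bound follows from \eqref{lower}. For the upper bound, Proposition \ref{reduction} shows that $\Sigma(F)$ is determined by the three sets
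$$\Sigma(F)\cap[1,n^{6/7}],\qquad\Lambda(\Sigma(F)),\qquad\Sigma(F').$$
There are at most $2^{n^{6/7}}$ choices for the first one. By Lemma \ref{progressions} there are $2^{O(n^{6/7}\log n)}$ choices for the second one. By Proposition \ref{fewleaves} with $m=\lfloor18n^{6/7}\rfloor$, there are at most $2^{n/2+O(n^{6/7}\log n)}$ choices for the third one.
\end{proof}

\section{Counting cycle sets}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{modq}: Outerplanar graphs}

We use the standard correspondence between outerplanar graphs and their weak duals, see \cite{FGH1974}.

\begin{lemma}\label{dual}
For every outerplanar graph $G$ on $n\ge2$ vertices, there is a weighted forest $F$ with $w(F)\le n-2$ and $S(G)=2+\Sigma(F)$.
\end{lemma}

\begin{proof}
If $G$ has no cycle, take the empty forest. Otherwise let $G_1,\dots,G_k$ be the blocks of $G$ with at least three vertices, and let $n_i=|V(G_i)|$. Every cycle lies in one of these blocks.

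The block $G_i$ can be drawn as a convex $n_i$-gon with non-crossing diagonals. Let $T_i$ be the tree whose vertices are the bounded faces of this drawing, two of them being adjacent if they share a diagonal. Give weight $l-2$ to a face with $l$ sides. The faces inside a cycle of $G_i$ form a subtree of $T_i$, and the union of the faces of any subtree is bounded by a cycle. If the subtree $T$ has $j$ vertices, then exactly $j-1$ diagonals lie inside this cycle, so its length is
$$\sum_{v\in V(T)}(w(v)+2)-2(j-1)=w(T)+2.$$
In particular $w(T_i)=n_i-2$. Let $F$ be the disjoint union of $T_1,\dots,T_k$. Then $S(G)=2+\Sigma(F)$. As $\sum_i(n_i-1)\le n-1$ and $k\ge1$, we have $w(F)\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{modq}]
Let $N=\lfloor(n-2)/q\rfloor$. For $A\subseteq[N]$, every cycle in the fan of $\{qa:a\in A\}$ has length $2$ modulo $q$. By \eqref{lower}, these fans have at least $2^{N/2}$ different cycle sets.

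Now let $G$ be any outerplanar graph on $n$ vertices whose cycle lengths are all $2$ modulo $q$, and let $F$ be given by Lemma \ref{dual}. Single vertices are subtrees, so every weight in $F$ is divisible by $q$. Dividing the weights by $q$ gives a forest of weight at most $N$, whose set of subtree weights determines $S(G)$. So there are at most $\sigma(N)$ such cycle sets, and Theorem \ref{modq} follows from Theorem \ref{forests}. The case $q=1$ of the two bounds gives Theorem \ref{main}.
\end{proof}

\subsection{Proof of Corollary \ref{decorated}: Inserting small graphs}

\begin{proof}
Let $G$ be a $b$-decorated graph on $n$ vertices. For an inserted graph $G_{xy}$, let $J$ be the set of lengths of its paths from $x$ to $y$, and let $p=\max J$. Replace $G_{xy}$ with a path $x=z_0,z_1,\dots,z_p=y$, together with the edges $xz_{p-j+1}$ for $j\in J\setminus\{p\}$. The set of lengths of the paths from $x$ to $y$ in this graph is again $J$, and it has no more vertices than $G_{xy}$.

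After doing this for every inserted graph, we have a cycle with non-crossing chords, that is, an outerplanar graph $G'$. It has at most $n$ vertices, and we may add isolated vertices to make this number exactly $n$. A cycle longer than $b$ is not contained in an inserted graph, so in each of them it uses either no edge or a path between the two attachment vertices. Hence $S(G)$ and $S(G')$ have the same elements larger than $b$. This leaves at most $2^b\fo(n)$ possibilities for $S(G)$, and we are done by Theorem \ref{main}.
\end{proof}

\section{Concluding remarks and questions}

$\bullet$ The growth rate of $f(n)$ is still unknown. Our proof uses that in an outerplanar graph, adding a face to the interior of a cycle always makes the cycle longer. This is why a single chain of cycles in Proposition \ref{fewleaves} both encodes the graph and gives many different lengths. The property already fails for series-parallel graphs, where the two ends of an inner path of a face need not be adjacent.

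\begin{question}
Do series-parallel graphs, or planar graphs, on $n$ vertices have $2^{n/2+o(n)}$ different cycle sets?
\end{question}

$\bullet$ We have not tried to optimize the error term in Theorem \ref{main}. Because of this term, the theorem does not decide whether the second conjecture of Erd\H os and Faudree can be proved with outerplanar graphs.

\begin{question}
Is $\fo(n)=O(2^{n/2})$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AGU2010} N. Alon, A. Granville, A. Ubis. The number of sumsets in a finite field. \emph{Bull. London Math. Soc.} 42 (2010), 784--794.

\bibitem{E1997} P. Erd\H os. Some recent problems and results in graph theory. \emph{Discrete Math.} 164 (1997), 81--85.

\bibitem{FGH1974} H. J. Fleischner, D. P. Geller, F. Harary. Outerplanar graphs and weak duals. \emph{J. Indian Math. Soc.} 38 (1974), 215--219.

\bibitem{GR2004} B. Green, I. Z. Ruzsa. Counting sumsets and sum-free sets modulo a prime. \emph{Studia Sci. Math. Hungar.} 41 (2004), 285--293.

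\bibitem{KW1982} D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{N2026} R. Nenadov. Improved bound on the number of cycle sets. \emph{Combinatorial Theory} 6(1) (2026), \#17.

\bibitem{V2004} J. Verstra\"ete. On the number of sets of cycle lengths. \emph{Combinatorica} 24 (2004), 719--730.

\end{thebibliography}

\end{document}
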